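# A short proof of the boundedness criterion for generalized Hilbert matrix operators on Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Daskalogiannis, Miihkinen, Norrbo, Stylogiannis and Virtanen characterized the measures $\mu$ for which the generalized Hilbert operator $\Gamma_\mu$ is bounded on $A^p$, $1\le p<\infty$. They found its norm up to constants, and exactly for $p\ge4$. We give a short, self-contained proof of their full theorem. The weights defining $\Gamma_\mu$ lie, at each point, in a single quadrant. This allows one estimate, with absolute constants, to cover all $p$.

## 1. The theorem, and what is new

Let $dA$ be normalized area measure on the unit disc $\mathbb D$, and let $\|\cdot\|_p$ be the norm of $L^p(dA)$, where $1\le p<\infty$. The Bergman space $A^p$ consists of the holomorphic functions in $L^p(dA)$. For a Borel probability measure $\mu$ on $[0,1)$, put

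$$
w_t(z)=\frac1{1-(1-t)z},\qquad \varphi_t=t\,w_t,\qquad T_tf=w_t\cdot(f\circ\varphi_t),
$$

$$
\Gamma f(z)=\Gamma_\mu f(z)=\int T_tf(z)\,d\mu(t).
$$

Since $\operatorname{Re}(1-(1-t)z)>t$, each $\varphi_t$ maps $\mathbb D$ into itself. We write $\|\Gamma\|$ for the operator norm on $A^p$, with $\|\Gamma\|=\infty$ if the integral does not define a bounded operator. Set

$$
\theta(t)=\frac{t^{2/p-1}}{(1-t)^{2/p}},\qquad 
\lambda=\int\theta\,d\mu,\qquad 
E=\int\mu([0,t])\log\frac et\,d\mu(t).
$$

At $t=0$, both $\theta(t)$ and $\log(e/t)$ take their limiting values, and $0\cdot\infty=0$. The quantity denoted by $\int\Theta_p\,d\mu$ in [1] is

$$
I_p=\begin{cases}
\lambda, & p>2,\\[2pt]
\sqrt{E+\lambda^2}, & p=2,\\[2pt]
\int(1-t)^{-2/p}\,d\mu(t), & 1\le p<2.
\end{cases}
$$

**Theorem 1** (the main theorem of [1]). *The operator $\Gamma$ is bounded on $A^p$ if and only if $I_p<\infty$. There are positive constants $A(p)$ and $B(p)$, depending only on $p$, such that*

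$$
A(p)\,I_p\le\|\Gamma\|\le B(p)\,I_p .
$$

*One can take $A(p)=1$ for $p>2$ and $B(p)=1$ for $p\ge4$. In particular, $\|\Gamma\|=\lambda$ for $p\ge4$.*

The interval $[0,t]$ in $E$ must be closed when $\mu$ has atoms. This corrects a convention in [1]; see Section 4.

**Previous work.** For Lebesgue measure, $\Gamma$ is the Hilbert matrix, and the representation above is due to Diamantopoulos and Siskakis [4]. Its norm on $A^p$, $p>2$, is $\pi/\sin(2\pi/p)$, by work of Diamantopoulos [3], Dostanić, Jevtić and Vukotić [5], and Božin and Karapetrović [2]. More recent papers treat essential norms of averages of weighted composition operators [7] and a one-parameter deformation of the Hilbert matrix [6].

The only proof of Theorem 1 that I know is the original one. Its upper bound is assembled from several arguments:

- For $p>2$, it quotes the estimates of $\|T_t\|$ in [3, Lemma 2].
- For $1<p\le2$, it subtracts $f(0)$ and uses the boundedness of the backward shift and the Forelli–Rudin estimates.
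- For $p=1$, it subtracts two Taylor terms and also uses a growth estimate for $f'$.
- For $p=2$, integrating the bound for $\|T_t\|$ loses too much, so a separate argument is needed.

**What is new.** We replace all of these by a single comparison of $\Gamma f$ with $\Gamma1$. It gives the following statement, whose constants do not depend on $p$.

**Theorem 2.** *Let $1\le p<\infty$ and $\kappa=\|\Gamma1\|_p\in[0,\infty]$. Then*

$$
\max(\lambda,\kappa)\le\|\Gamma\|\le 8(\lambda+\kappa).
$$

*If $p\ge4$, then $\|\Gamma\|=\lambda$.*

The new step is inequality (2) below, a reverse triangle inequality for the weights $w_t$. It lets us put absolute values inside the integral defining $\Gamma$. We can then split $f$ with an indicator function, since the pieces no longer need to be holomorphic. None of the auxiliary results listed above is used. The three cases of Theorem 1 appear only at the end, when we estimate the single function $\Gamma1$.

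The other ingredients are known. The change of variables (3) and the cut at radius $1/2$ come from [3]. The lower bound uses the test functions of [5] and the Fatou argument of [1], with the case distinction and the explicit estimates removed. Section 3 uses the splitting at $t=1/2$ from [1] and shortens the Parseval computation given there.

## 2. Proof of Theorem 2

If $h\in A^1$, then $h(z)$ is the average of $h$ over the disc with centre $z$ and radius $1-|z|$. Hence every holomorphic $h$ on $\mathbb D$ satisfies

$$
(1-|z|)^2\,|h(z)|\le\|h\|_1\le\|h\|_p. \tag{1}
$$

For a Borel function $g$ on $\mathbb D$, put

$$
Mg(z)=\int|T_tg(z)|\,d\mu(t).
$$

Minkowski's integral inequality gives $\|Mg\|_p\le\int\|T_tg\|_p\,d\mu(t)$.

### Two observations

Fix $z\in\mathbb D$. We have $\operatorname{Re}w_t(z)>0$ and $\operatorname{Im}w_t(z)=(1-t)|w_t(z)|^2\operatorname{Im}z$, so neither changes sign as $t$ varies. Integrating $|w_t|\le|\operatorname{Re}w_t|+|\operatorname{Im}w_t|$ therefore gives

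$$
M1\le|\operatorname{Re}\Gamma1|+|\operatorname{Im}\Gamma1|\le2\,|\Gamma1|. \tag{2}
$$

Next, for $0<t<1$, the map $\varphi_t$ is injective and $\varphi_t'=t(1-t)w_t^2$. Thus $|w_t|^p=\theta(t)^p|\varphi_t|^{p-4}|\varphi_t'|^2$. For every Borel function $g$, the substitution $u=\varphi_t(z)$ gives

$$
\|T_tg\|_p^p\le\theta(t)^p\int_{\mathbb D}|u|^{p-4}|g(u)|^p\,dA(u). \tag{3}
$$

### The upper bounds

Let $f\in A^p$ with $\|f\|_p=1$, and let $g=f\cdot\mathbf 1_{\{|u|>1/2\}}$. By (1), $|f(u)|\le4$ for $|u|\le1/2$. So $|f|\le4+|g|$ on $\mathbb D$, and (2) gives

$$
Mf\le4\,M1+Mg\le8\,|\Gamma1|+Mg.
$$

Where $g\ne0$ we have $|u|^{p-4}\le8$, so (3) gives $\|T_tg\|_p\le8\theta(t)$. This also holds at $t=0$, because $T_0g=0$. By Minkowski's inequality,

$$
\|Mf\|_p\le8\kappa+8\lambda .
$$

If $p\ge4$, then $|u|^{p-4}\le1$ on all of $\mathbb D$, and (3) gives $\|T_tf\|_p\le\theta(t)$ directly. This is trivial at $t=0$, where $\theta(0)=\infty$. Hence $\|Mf\|_p\le\lambda$ in this case.

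When the relevant bound is finite, $\int\|T_tf\|_1\,d\mu=\|Mf\|_1<\infty$. By (1), the integral defining $\Gamma f$ is then dominated locally uniformly in $z$, so $\Gamma f$ exists and is holomorphic. Since $|\Gamma f|\le Mf$, both upper bounds follow.

### The lower bound

Suppose that $\Gamma$ is bounded. Then $\kappa\le\|\Gamma\|$, and it remains to show that $\lambda\le\|\Gamma\|$. Recall that $|1-z|^{-b}$ is integrable over $\mathbb D$ exactly when $b<2$.

The point $t=0$ contributes nothing to $\lambda$. For $p<2$ this is because $\theta(0)=0$. For $p\ge2$, inequality (2) gives $\mu(\{0\})/|1-z|\le2|\Gamma1(z)|$, and $\Gamma1\in L^2$ forces $\mu(\{0\})=0$.

For $0<a<2/p$, let $f_a(z)=(1-z)^{-a}$, using principal powers. Then $f_a\in A^p$, and $\|f_a\|_p\to\infty$ as $a\uparrow2/p$. The identity $1-\varphi_t=(1-t)(1-z)w_t$ gives

$$
\Gamma f_a=\Lambda_af_a,\qquad \Lambda_a(z)=\int(1-t)^{-a}\,w_t(z)^{1-a}\,d\mu(t).
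$$

The integrand has positive real part, because $\operatorname{Re}w_t>0$ and $|1-a|<1$. For each $t>0$ it tends to $\theta(t)$ as $(a,z)\to(2/p,1)$. By Fatou's lemma,

$$
\liminf_{(a,z)\to(2/p,\,1)}\operatorname{Re}\Lambda_a(z)\ge\lambda .
$$

So for $0<c<\lambda$ there is $\delta\in(0,1)$ such that $|\Lambda_a(z)|\ge c$ whenever $|1-z|<\delta$ and $a>2/p-\delta$. Where $|1-z|\ge\delta$, we have $|f_a|^p\le\delta^{-2}$. For these $a$ it follows that

$$
\|\Gamma\|^p\,\|f_a\|_p^p\ge\|\Lambda_af_a\|_p^p\ge c^p\bigl(\|f_a\|_p^p-\delta^{-2}\bigr).
$$

Divide by $\|f_a\|_p^p$ and let $a\uparrow2/p$ to get $\|\Gamma\|\ge c$. Hence $\|\Gamma\|\ge\lambda$. ∎

## 3. Proof of Theorem 1

Theorem 2 already gives $A(p)=1$ for $p>2$ and $B(p)=1$ for $p\ge4$. For the remaining constants we compare $\lambda+\kappa$ with $I_p$. All inequalities below hold in $[0,\infty]$, so they also prove the boundedness criterion.

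**The case $p\ne2$.** The substitution $\zeta=1-(1-t)z$ maps $\mathbb D$ into the half-annulus $\{t<|\zeta|<2,\ \operatorname{Re}\zeta>0\}$. Therefore

$$
\|w_t\|_p^p\le\frac1{(1-t)^2}\int_t^2r^{1-p}\,dr
\le\frac{2}{|p-2|}\cdot\frac{\max(1,t^{2-p})}{(1-t)^2}.
$$

Taking $p$-th roots and integrating gives $\kappa\le c_pI_p$, where $c_p=(2/|p-2|)^{1/p}$. Since also $\lambda\le I_p$, we can take $B(p)=8(1+c_p)$.

For the lower bound when $p<2$, consider $t\le1/2$ and $t>1/2$ separately to see that $(1-t)^{-2/p}\le4+2\theta(t)$. By (1), $1=\Gamma1(0)\le\kappa$. Thus $I_p\le4\kappa+2\lambda\le6\|\Gamma\|$, and we can take $A(p)=1/6$.

**The case $p=2$.** The $n$-th Taylor coefficient of $\Gamma1$ is $\int(1-t)^n\,d\mu(t)$. The monomials are orthogonal, and $\|z^n\|_2^2=1/(n+1)=\int_0^1(1-r)^n\,dr$. Summing a geometric series gives

$$
\kappa^2=\iint\!\int_0^1\frac{dr}{1-(1-r)(1-s)(1-t)}\,d\mu(s)\,d\mu(t).
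$$

The denominator lies between $\max(r,s,t)$ and $r+s+t\le3\max(r,s,t)$, and

$$
\int_0^1\frac{dr}{\max(r,s,t)}=\log\frac e{\max(s,t)}.
$$

The $\mu\times\mu$ integral of this logarithm over $\{s\le t\}$ is $E$. By symmetry, its integral over the whole square lies between $E$ and $2E$. Hence

$$
E/3\le\kappa^2\le2E. \tag{4}
$$

Theorem 2 now gives

$$
I_2^2\le3\kappa^2+\lambda^2\le4\|\Gamma\|^2,
\qquad
\|\Gamma\|\le8\bigl(\lambda+\sqrt{2E}\bigr)\le8\sqrt3\,I_2 .
$$

So we can take $A(2)=1/2$ and $B(2)=8\sqrt3$. ∎

## 4. Two remarks on the statement

Neither remark is used in the proofs above.

**Atoms at $p=2$.** The arXiv version of [1] declares that $\mu[0,t]$ means $\mu([0,t))$. This makes no difference for measures without atoms, but in general it makes the upper bound false. For the point mass $\mu=\delta_s$ it would give $I_2=1/(1-s)$, which stays bounded as $s\downarrow0$. On the other hand, (4) gives $\|\Gamma\|^2\ge\frac13\log(e/s)\to\infty$. The closed interval is therefore needed, and the discussion of $\delta_0$ in [1, Section 4] suggests that it was intended.

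**The matrix form.** Theorem 1 is stated in [1], as here, for the integral operator. It holds equally for the matrix

$$
\gamma_{nk}=\binom{n+k}{k}\int t^k(1-t)^n\,d\mu(t)
$$

acting on Taylor coefficients. To see this, note first that $\Gamma(z^k)=\sum_n\gamma_{nk}z^n$ by the binomial series.

Our lower bounds use only the functions $1$ and $f_a$, whose Taylor coefficients are nonnegative. If the matrix acts boundedly on $A^p$, then Fubini–Tonelli shows that it agrees with $\Gamma$ on these functions. So the lower bounds hold for the matrix.

Conversely, suppose that $I_p<\infty$, so that $\int(1-t)^{-2/p}\,d\mu<\infty$. Let $f=\sum a_kz^k\in A^p$ and $S_N=\sum_{k<N}a_kz^k$. For $u\in\mathbb D$ and $r=(1+|u|)/2$, Cauchy's formula and Hölder's inequality give

$$
|S_N(u)|=\left|\frac1{2\pi i}\int_{|\xi|=r}f(\xi)\,\frac{1-(u/\xi)^N}{\xi-u}\,d\xi\right|
\le\frac{C_p\,m_p(r)}{(1-|u|)^{1/p}}
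\le\frac{C_p'\,\|f\|_p}{(1-|u|)^{2/p}}.
$$

Here $m_p(r)$ is the $L^p$ mean of $f$ on $|\xi|=r$. It increases with $r$, so $(1-r^2)m_p(r)^p\le\|f\|_p^p$, which gives the last step. Also

$$
1-|\varphi_t(z)|\ge1-\varphi_t(|z|)\ge(1-t)(1-|z|).
$$

Thus, for $z$ in a compact subset of $\mathbb D$, we have $|T_tS_N(z)|\le C(1-t)^{-2/p}$ with $C$ independent of $N$ and $t$. By dominated convergence, $\Gamma S_N\to\Gamma f$ locally uniformly. Hence $\sum_k\gamma_{nk}a_k$ converges to the $n$-th Taylor coefficient of $\Gamma f$, and the two operators coincide.
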